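# Positive Kazhdan–Lusztig recursions along exposed ideals, and the hypercube formula

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $[u,v]$ be a Bruhat interval in a Coxeter group $W$. Write $\ell(x,y)=\ell(y)-\ell(x)$, $\bar f(q)=f(q^{-1})$ and
$$P^\partial_{x,y}=\frac{q^{\ell(x,y)}\bar P_{x,y}-P_{x,y}}{q-1}.$$
For a nonempty order ideal $I\subseteq[u,v]$, define $\gamma_y$ and $R^I_{w,y}$ by the unitriangular systems
$$P_{x,v}=\sum_{y\in I}P_{x,y}\gamma_y,\qquad R_{x,y}=\sum_{w\in I}R_{x,w}R^I_{w,y}\qquad(x\in I),$$
and put
$$Q^I=\frac{q^{\ell(u,v)}}{1-q}\;\overline{\sum_{u<y\le v}R^I_{u,y}P_{y,v}}.$$

### Previous results

Gurevich and Wang [GW] proved that
$$P^\partial_{u,v}=Q^I+\sum_{y\in I}\gamma_yP^\partial_{u,y},\qquad\text{with } Q^I,\gamma_y\in\mathbb N[q],\tag{1}$$
when $W$ is finite and $I=W_Ju\cap[u,v]$ for a standard parabolic subgroup $W_J$. The two positivity theorems they use have been extended to all Coxeter groups, by Gobet [Go] and by Xie and Zhou [XZ]. For positivity at $q=1$ for other reflection subgroups, see [Wi].

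For $S_{n-1}\subset S_n$, identity (1) is the hypercube formula of Blundell, Buesing, Davies, Veličković and Williamson [BBDVW]. They conjectured that formula for every hypercube decomposition. Barkley and Gaetz [BG] proved it for lower intervals $[e,v]$. They also proved it for decompositions that satisfy three extra hypotheses together: property (E), strongness, and the numerical criterion.

A proof of the combinatorial invariance conjecture has appeared in [O]. It transports these results along poset isomorphisms, but does not by itself give the BBDVW conjecture.

### New results

Let $\Gamma$ be the Bruhat graph of $[u,v]$. Label an edge $e:x\to s_\alpha x$ by the positive root $\alpha_e=\alpha$. A real function $\lambda$ on the edges is **flat** if, on each dihedral interval (§2), it is a linear function of the label. The linear function may vary from one dihedral interval to another.

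An **out-edge** of $I$ is an edge from $I$ to its complement. Call $I$ **exposed** if some flat $\lambda$ is zero on the edges inside $I$ and positive on the out-edges.

**Theorem A.** *Let $W$ be any Coxeter group and $I$ any exposed ideal of $[u,v]$. Then (1) holds, including both positivity statements. Moreover, $I=[u,z]$ for some $z$, and $P_{u,v}\ge P_{u,z}P_{z,v}$ coefficientwise.*

The ideal $W_Ju\cap[u,v]$ is exposed by the linear form that is $0$ on the simple roots in $J$ and $1$ on the others. So Theorem A contains the main theorem of [GW]. More generally, every flat function that is nonnegative on the edges from $u$ to the atoms exposes an ideal (Lemma 2).

The Kalai-type inequality in Theorem A fails for general $z$. Gao and Gui [GG] proved it when $[u,v]$ is a lattice.

Now let $W=S_n$. We use the conventions of [BG]. For $x\in I$, let $O_x$ be the set of out-edges from $x$, ordered by the Bruhat order on their targets. A *hypercube* is a subgraph of $\Gamma$ isomorphic to the directed Hasse diagram of a Boolean lattice, and a *diamond* is a 2-dimensional hypercube. An ideal $I=[u,z]$ is a **hypercube decomposition** if:

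- it is *diamond-closed*: whenever it contains three vertices of a diamond, it contains the fourth;
- for each $x\in I$, each antichain $Y\subseteq O_x$ is the set of bottom edges of a unique hypercube.

Let $\theta_x(Y)$ be the top of that hypercube. For any $B\subseteq O_x$, set $\theta_x(B)=\theta_x(\max B)$. Following Esposito and Marietti [EM], call $I$ **amazing** if $I\cap[u,y]$ is a hypercube decomposition of $[u,y]$ for every $y\in[u,v]$.

**Theorem B.** *Let $I$ be an exposed hypercube decomposition of $[u,v]\subseteq S_n$. Then, for $x\in I$ and $y\in[u,v]$,*
$$R^I_{x,y}=\sum_{B\subseteq O_x,\ \theta_x(B)=y}(q-1)^{|B|}.$$
*Consequently the BBDVW conjecture holds for $I$:*
$$P^\partial_{u,v}=q^{\ell(u,v)-1}\sum_{\emptyset\ne B\subseteq O_u}(q^{-1}-1)^{|B|-1}\bar P_{\theta_u(B),v}+\sum_{y\in I}\gamma_yP^\partial_{u,y}.$$
*The first term on the right and all the $\gamma_y$ lie in $\mathbb N[q]$.*

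**Theorem C.** *A hypercube decomposition of $[u,v]\subseteq S_n$ is exposed, and so satisfies the BBDVW conjecture, in each of these cases:*

1. *it is amazing;*
2. *the coefficient of $q$ in $P_{w_0v,w_0u}$ is zero;*
3. *the labels of the edges from $u$ to the atoms are linearly independent.*

Case 1 is a purely combinatorial hypothesis and places no restriction on the interval. Cases 2 and 3 each contain all lower intervals and place no restriction on the decomposition. In case 3, [BG] needed strongness and the numerical criterion.

Exposed ideals need not come from subgroups. The facet $[1324,3241]$ of the Boolean interval $[1324,4231]$ is amazing, hence exposed, yet the reflections on its edges generate all of $S_4$.

**Scope.** The full BBDVW conjecture is not proved here, because some hypercube decompositions are not exposed. An example is $[1324,4123]\subset[1324,4312]$. Its intersection with $[1324,3412]$ has two maximal elements, which Theorem A forbids for an exposed ideal.

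**Sources of the method.** Flat functions are a form of the degree-one moment graph sections studied by Dyer and by Patimo [Pa]. Gao and Gui [GG] use the associated slopes for lattice intervals. Splitting a restricted sheaf is the standard route to Kalai's inequality for polytopes. I recall an edge-by-edge comparison of Hilbert series similar to that of §3 from [O], but no result of [O] is used.

## 2. Flat functions

We may assume $W$ has finite rank. Let $V$ be the real representation containing the roots that is used in [EW]. It is reflection faithful: it is faithful, and only reflections have a fixed space of codimension one. Let $\mathrm{ht}$ be a linear form equal to $1$ on the simple roots.

Let $E_x$ be the set of edges of $\Gamma$ from $x$. For $e:x\to y$, put $m_e=(\ell(x,y)-1)/2$.

A *plane* is a 2-dimensional subspace $\Pi$ spanned by roots. The roots in $\Pi$ generate a dihedral Coxeter group $W_\Pi$. By [D1], the labelled Bruhat graph induced on a coset $W_\Pi x$ is isomorphic to that of $W_\Pi$. This gives the coset an order $\le_\Pi$ and a length function $\ell_\Pi$, which counts the inversions lying in $\Pi$. A **dihedral interval** is an interval $[a,b]_\Pi$ with $a,b\in[u,v]$.

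The planes through $\alpha_e$ partition the other positive roots. Hence
$$m_e=\sum_{\Pi\ni\alpha_e}m_{e,\Pi},\qquad m_{e,\Pi}=\frac{\ell_\Pi(x,y)-1}{2}.\tag{2}$$

The labels of a two-edge path from $a$ to $b$ span the image of $ba^{-1}-1$. So every diamond lies in a dihedral interval. We also use that the maximal chains of a Bruhat interval are connected by flips across subintervals of length two, which follows from shellability [BB, §2.7].

**Lemma 1.** *Let $e:x\to y$ have its label in $\Pi$, and let $y\le_\Pi w$. Consider the edges of $[x,w]_\Pi$ with labels on a given open side of the line $\mathbb R\alpha_e$. The number starting at $x$ exceeds the number starting at $y$ by $m_{e,\Pi}$.*

*Proof.* Work in $W_\Pi$. Let $w_k$ be the alternating word of length $|k|$ whose first letter is determined by the sign of $k$, with signs chosen so that $y=w_n$ and $n>0$. The reflections $t_i=w_{2i-1}$ are listed in the angular order of their roots, and $t_iw_k=w_{2i-1-k}$.

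The inversions of $y$ are $t_1,\dots,t_n$. So $e$ has reflection $t_j$ with $j\le n$, and $x=w_k$ with $k=2j-1-n$. No edge from $y$ has reflection $t_i$ with $i<j$. The elements $t_ix$ with $i<j$ have indices $n-2,n-4,\dots,1-k$. Exactly $(n-|k|-1)/2=m_{e,\Pi}$ of them are above $x$, and these are below $y$. This proves the claim for one side.

The other side follows because the total numbers of edges from $x$ and from $y$ are $\ell_\Pi(x,w)$ and $\ell_\Pi(y,w)$. ∎

**Lemma 2.** *Let $\lambda$ be flat and nonnegative on the edges from $u$ to the atoms. Then $\lambda$ exposes an ideal. It is the unique diamond-closed ideal containing $u$ whose atoms are those where $\lambda$ vanishes.*

*Proof.* Suppose $e:x\to y$ is not a cover. By (2) and Lemma 1, some $[x,y]_\Pi$ contains shorter edges from $x$ on both sides of $\alpha_e$, and $\alpha_e$ is a positive combination of their labels. By induction, $\lambda\ge0$ on $E_u$.

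Suppose $\lambda\ge0$ on $E_x$ and $\lambda(e)=0$ for $e:x\to y$. For any edge $y\to w$, Lemma 1 gives an edge from $x$ in the same dihedral interval and on the same side of $\alpha_e$. So $\lambda\ge0$ on $E_y$. If $e$ is not a cover, then $\lambda$ vanishes on the interval $[x,y]_\Pi$ above, so $e$ can be replaced by a path of shorter edges on which $\lambda=0$.

Let $I$ be the set of vertices reached from $u$ by paths on which $\lambda=0$. For $y\in I$, the function $\lambda$ vanishes on one maximal chain of $[u,y]$. By flips it vanishes on every cover in $[u,y]$, and then by induction on every edge. Hence $I$ is an ideal exposed by $\lambda$.

It is diamond-closed, because two adjacent edges determine $\lambda$ on a diamond. Finally, a diamond-closed ideal is determined by its atoms: it contains an element of rank at least two exactly when it contains all its lower covers. ∎

The **slope** of $e$ is $\mathrm{sl}(e)=\lambda(e)/\mathrm{ht}(\alpha_e)$. On a dihedral interval, the slope is either constant or strictly monotone in the angular order of the labels.

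Call a flat $\lambda$ *generic* if edges with a common vertex have distinct slopes. This excludes finitely many hyperplanes in the space of flat functions. They are proper, since global linear forms already separate distinct labels.

Give a path $\pi$ the weight $\mathrm{wt}(\pi)=\prod_{e\in\pi}(q-1)q^{m_e}$. It depends only on the endpoints and the number of edges.

**Proposition 3.** *For generic flat $\lambda$, the polynomial $R_{x,y}$ is the total weight of the paths from $x$ to $y$ with increasing slopes. The same holds for decreasing slopes.*

*Proof.* For a sufficiently general global linear form, the slopes give a reflection order, and the statement is Dyer's theorem [D2]. The total weight is constant on each chamber of the hyperplane arrangement. It remains to compare $\lambda_+$ and $\lambda_-$, close to and on opposite sides of a point $\lambda_0$ that lies on exactly one hyperplane $H$.

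A path is $\lambda_\pm$-increasing exactly when its $\lambda_0$-slopes weakly increase and each maximal run of constant $\lambda_0$-slope is $\lambda_\pm$-increasing. So fix $a,b$ and a real number $c$, and let $\mathcal P$ be the set of paths from $a$ to $b$ of constant $\lambda_0$-slope $c$. It suffices to compare the two counts within $\mathcal P$, for each number of edges. We may assume some path in $\mathcal P$ has at least two edges.

If consecutive edges $e,e'$ have equal $\lambda_0$-slope, their hyperplane is $H$. Restricting to global linear forms shows that
$$\alpha_e/\mathrm{ht}(\alpha_e)-\alpha_{e'}/\mathrm{ht}(\alpha_{e'})$$
spans a line $D\subseteq\ker\mathrm{ht}$ depending only on $H$. Thus a path in $\mathcal P$ with at least two edges has all its labels in a plane $\Pi\supset D$.

The image of $ba^{-1}-1$ is either $\Pi$ or a root line in $\Pi$. So $\Pi=D+\operatorname{im}(ba^{-1}-1)$, independently of the path. By flatness, the $\lambda_0$-slope is constant on $[a,b]_\Pi$. Hence $\mathcal P$ consists of all paths from $a$ to $b$ in this dihedral interval.

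There, each of $\lambda_\pm$ induces one of the two reflection orders of $W_\Pi$. Dyer's theorem for $W_\Pi$ shows that the counts agree.

For decreasing slopes, replace $\lambda$ by $-\lambda$. ∎

If $I$ is exposed, perturb its exposing function to a generic flat one. There is then a number $\eta$ such that edges inside $I$ have slope less than $\eta$ and out-edges have slope greater than $\eta$. Call such a function **adapted** to $I$. Cutting an increasing path at its last vertex in $I$ gives, for $x\in I$,
$$R^I_{x,y}=\text{total weight of the increasing paths from $x$ to $y$ with all slopes}>\eta.\tag{3}$$
Empty paths are allowed throughout.

## 3. Proof of Theorem A

### Sheaves

Let $A=\mathrm{Sym}(V)$, with $V$ in degree one. For a finitely generated graded module $M$, put $h(M)=(1-q)^{\dim V}\mathrm{Hilb}(M)$. For a free module this is the graded rank.

A *sheaf* $F$ consists of finitely generated graded free modules $F^x$ and, for each edge $e:x\to y$, a map $F^x\to F^e:=F^y/\alpha_eF^y$. A *section* is a family of stalk elements that agree in the edge modules. We use the same terms, without gradings, over localizations $A_{\mathfrak p}$.

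List the vertices by decreasing length, and let $U_x$ be the set of those preceding $x$. Call $F$ *flabby* if, for every $x$, the stalk $F^x$ and the sections over $U_x$ have the same image $F^{\delta x}$ in $\bigoplus_{e\in E_x}F^e$.

Call a flabby sheaf *minimal with top $w$* if it is supported below $w$, its stalk at $w$ is the base ring, and $F^x\to F^{\delta x}$ is a projective cover for $x\ne w$.

The Braden–MacPherson sheaf $B(w)$ is minimal with top $w$, and its sections over any upper set extend. We use the following consequences of [BM], [F, §§6–8] and [EW]:
$$h(B(w)^x)=P_{x,w},\qquad h\big(\ker(B(w)^x\to B(w)^{\delta x})\big)=q^{\ell(x,w)}\bar P_{x,w}.\tag{4}$$

We also use the usual **splitting principle**: if a minimal sheaf is given for each top, then every flabby sheaf is a direct sum of shifts of these. Indeed, suppose $F$ has been split over $U_x$. The free module $F^x$ surjects onto $F^{\delta x}$, so it is the direct sum of a projective cover and a free module mapping to zero. The latter supplies the summands with top $x$.

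**Lemma 4.** *Let $C=W_\Pi w\cap[u,v]$ and $\mathfrak p=(\Pi)\subset A$. Let $\mathcal O(w)$ be the sheaf on $C$ with stalk $A_{\mathfrak p}$ at each $x\le_\Pi w$, stalk zero elsewhere, and the quotient maps. Then $\mathcal O(w)$ is minimal with top $w$.*

*Proof.* Let $a\le_\Pi w$ and $r=\ell_\Pi(a,w)$. The elements of the coset that are below $w$ but not below $a$ can be partitioned into $r$ blocks, each a single vertex or the two ends of an edge.

For a block containing $b$, choose $\omega\in V$ general, subject to being fixed by the reflection of the edge if there is one. Then $g\mapsto gb^{-1}\omega-\omega$ is a section of degree one. By reflection faithfulness, it vanishes exactly on the block.

The product $\psi_a$ of these sections is supported below $a$. Its value at $a$ is nonzero, has degree $r$, and is divisible by the $r$ labels of the edges from $a$ in $[a,w]_\Pi$. So this value is a scalar multiple of their product.

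Given a section over $U_x$, we can therefore reduce it to zero by subtracting multiples of the $\psi_a$, in the order of the list. Hence it extends to $x$. Constant sections give the opposite inclusion of images, so $\mathcal O(w)$ is flabby. For $x<_\Pi w$ the module $\mathcal O(w)^{\delta x}$ is nonzero and cyclic, which gives minimality. ∎

### Freeness of partial kernels

Fix a generic flat $\lambda$ and put $B=B(v)$. For $\tau\in\mathbb R\cup\{\infty\}$, define
$$K_x^\tau=\ker\Big(B^x\to\bigoplus_{e\in E_x,\ \mathrm{sl}(e)<\tau}B^e\Big),\qquad \kappa_x^\tau=\sum_\pi\mathrm{wt}(\pi)P_{\mathrm{end}(\pi),v}.$$
Here $\pi$ runs over the decreasing paths from $x$ with all slopes less than $\tau$. Removing the first edge, and using Proposition 3, gives
$$\kappa_x^\tau=P_{x,v}+\sum_{e:x\to y,\ \mathrm{sl}(e)<\tau}(q-1)q^{m_e}\kappa_y^{\mathrm{sl}(e)},\qquad \kappa_x^\infty=q^{\ell(x,v)}\bar P_{x,v}.\tag{5}$$

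**Proposition 5.** *The module $K_x^\tau$ is graded free of graded rank $\kappa_x^\tau$. In particular, $\kappa_x^\tau\in\mathbb N[q]$.*

*Proof.* Use descending induction on $x$. Fix $e:x\to y$, and put $\alpha=\alpha_e$, $\tau=\mathrm{sl}(e)$ and $A'=A/\alpha A$. Let $N_e$ be the image of $K_x^\tau$ in $B^e$.

For each plane $\Pi\ni\alpha$, choose $\beta_\Pi\in\Pi\setminus\mathbb R\alpha$, and put $p_e=\prod_\Pi\beta_\Pi^{m_{e,\Pi}}$. By (2), $p_e$ has degree $m_e$.

No edge from $y$ has label $\alpha$, so $\alpha$ is a non-zero-divisor on $B^y/K_y^\tau$. Therefore $K_y^\tau/\alpha K_y^\tau$ embeds in $B^e$. By induction,
$$M_e:=p_e\cdot(K_y^\tau/\alpha K_y^\tau)\subseteq B^e$$
is free over $A'$, with $h(M_e)=(1-q)q^{m_e}\kappa_y^\tau$.

*We claim that $N_e\subseteq M_e$.* The $A'$-module $B^e/M_e$ has projective dimension at most one, so its associated primes have height at most one. It suffices to localize at such a prime. Let $\mathfrak p$ be its preimage in $A$.

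If $\mathfrak p$ contains no positive root other than $\alpha$, then $(M_e)_{\mathfrak p}=B^e_{\mathfrak p}$ and there is nothing to prove.

Otherwise $\mathfrak p=(\Pi)$ for a plane $\Pi\ni\alpha$. Edge modules with labels outside $\Pi$ vanish after localization, so $B_{\mathfrak p}$ is flabby on $W_\Pi x\cap[u,v]$. By Lemma 4, it splits there into sheaves $\mathcal O(w)$. Only those with $w\ge_\Pi y$ contribute to $B^e_{\mathfrak p}$.

In such a summand, each of $K_x^\tau$ and $K_y^\tau$ is generated by a product of labels. These are the labels of the edges of $[x,w]_\Pi$ from that vertex on the side of $\alpha$ where the slope is smaller. By Lemma 1, the first product has $m_{e,\Pi}$ more factors than the second. Modulo $\alpha$, every factor is a nonzero scalar multiple of $\beta_\Pi$. The factors of $p_e$ from other planes are units at $\mathfrak p$. This proves the claim.

The modules $N_e$, for $e\in E_x$, are the successive quotients of a filtration of $B^{\delta x}$. By (4) and (5),
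$$\sum_eh(N_e)=P_{x,v}-q^{\ell(x,v)}\bar P_{x,v}=\sum_eh(M_e).$$
Comparing dimensions in each degree forces $N_e=M_e$ for every $e$.

Now impose the edge conditions at $x$ in order of increasing slope. Each step takes the kernel of a surjection from a graded free $A$-module onto $M_e$, which has projective dimension one over $A$. So each kernel is graded free, and (5) gives its graded rank. ∎

### Completion of the proof

Take $\lambda$ adapted to $I$. For $x\in I$, the paths counted by $\kappa_x^\eta$ are exactly the decreasing paths from $x$ inside $I$. Proposition 3 and the definition of the $\gamma_y$ give
$$\kappa_x^\eta=\sum_{w\in I}R_{x,w}P_{w,v}=P_{x,v}+(q-1)\sum_{y\in I,\ y>x}\gamma_yP^\partial_{x,y}.\tag{6}$$

**The term $Q^I$.** Put $G_w=\sum_yR^I_{w,y}P_{y,v}$. Then $q^{\ell(x,v)}\bar P_{x,v}=\sum_{w\in I}R_{x,w}G_w$ for $x\in I$. Apply the bar involution, and use that the matrix $(q^{\ell(x,w)}\bar R_{x,w})$ is inverse to $(R_{x,w})$. This gives $q^{\ell(u,v)}\bar G_u=\kappa_u^\eta$. Hence, by (5) and Proposition 5,
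$$Q^I=\frac{\kappa_u^\infty-\kappa_u^\eta}{q-1}=\sum_{e:u\to y,\ y\notin I}q^{m_e}\kappa_y^{\mathrm{sl}(e)}\in\mathbb N[q].$$
Together with (6), this also gives the identity in (1).

**The coefficients $\gamma_y$.** We show that $B|_I$ is flabby. Suppose it is flabby on $U_x\cap I$, where $x\in I$. There it splits into shifts of the $B(y)$, and comparing stalks shows that the graded multiplicities are the $\gamma_y$.

Let $M$ be the image of the sections over $U_x\cap I$ in the sum of the edge modules from $x$ inside $I$. By (4) and (6),
$$h(M)=(1-q)\sum_{y\in I,\ y>x}\gamma_yP^\partial_{x,y}=P_{x,v}-\kappa_x^\eta.$$
The image $B^x/K_x^\eta$ of $B^x$ lies in $M$, because $B$ is flabby. By Proposition 5 it has the same Hilbert series, so it equals $M$. Thus $B|_I$ is flabby, and every $\gamma_y$ is a graded multiplicity. So $\gamma_y\in\mathbb N[q]$.

**The top of $I$.** If $z$ is maximal in $I$, then $\gamma_z=P_{z,v}$ has constant term $1$. Setting $q=0$ in $P_{u,v}=\sum_yP_{u,y}\gamma_y$ shows that there is only one such $z$. Keeping only the term $y=z$ gives the stated inequality. ∎

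## 4. Proof of Theorem B

### Rectangles and diamonds

Draw $x\in S_n$ as the set of points $(a,x(a))$. We use $i,j,k,l$ for points, and write $i<j$ if $i$ is southwest of $j$.

An edge from $x$ is a pair $ij$ with $i<j$. It replaces these points by the other two corners of their rectangle, which we call its *new points*. The number $m_e$ counts the points inside the rectangle.

Bruhat order is pointwise comparison of the rank functions $\#\{a'\le a:x(a')>b\}$, and an edge adds the indicator function of its rectangle. So two edges from $x$ have comparable targets exactly when their rectangles are nested.

A **triangle** at $x$ is a chain $i<j<k$ whose *long side* $ik$ is an edge of $\Gamma$. Its *short sides* $ij$ and $jk$ are then edges too. Their labels add up to the label of the long side, so the slope of the long side lies between their slopes.

Every plane has type $A_1\times A_1$ or $A_2$. We use three elementary facts.

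**(F1)** In a coset of type $A_2$, the rank function of the top is the maximum of those of its two lower covers. So $\{w\in[u,v]:w\ge_\Pi y\}$ always has a greatest element. Also, two edges from a vertex span two diamonds exactly when they are the short sides of a triangle. Otherwise they span at most one.

**(F2)** Let $d:y\to y'$ and $e\neq d$ be edges from $y$, and assume they are not nested if they share a point. Then they are the two covers of $y$ in their dihedral coset. So any edge $e^*$ from $y'$ in that coset is opposite to $e$ in a diamond spanned by $d$ and $e$. If $d$ and $e$ are disjoint, $e^*$ is the same pair of points as $e$. Otherwise the shared point is replaced by a new point of $d$. The pair $d,e^*$ determines $e$. By Lemma 1, $\mathrm{sl}(e^*)>\mathrm{sl}(d)$ if and only if $\mathrm{sl}(e)>\mathrm{sl}(d)$.

**(F3)** All labels of a hypercube lie in the span of its bottom labels. So if its bottom edges involve only four points, it lies in a copy of the Bruhat graph of $S_4$.

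**Lemma 6.** *Let $I$ be a hypercube decomposition and $x\in I$.*

1. *If the long side of a triangle at $x$ is an out-edge, exactly one short side lies inside $I$. Call it the inner side.*
2. *No edge is the inner side of two such triangles.*
3. *Comparable out-edges from $x$ share a point.*

*Proof.* (1) If both short sides lay in $I$, diamond closure would put the whole dihedral interval in $I$. If both were out-edges, they would form an antichain spanning two diamonds.

(2) Suppose $ij$ is the inner side of triangles with third points $k\ne l$. Let $x'\in I$ be the target of $ij$. At $x'$, each of $k,l$ is joined to both new points by edges of $\Gamma$. These four edges are out-edges, since their targets lie above targets of out-edges from $x$. There are three cases.

- *The points $k,l$ are incomparable.* The four points at $x'$ form the pattern $2143$, and the four edges form an antichain. Two of them span a diamond with top $4321$. By (F3), this diamond cannot extend upward to a 4-cube.
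- *We have $j<k<l$ or $k<l<i$.* By (1), at $x'$ the edge $kl$ is the inner side of two triangles whose third points are the two new points. These are incomparable, so the first case applies at $x'$.
- *We have $k<i<j<l$.* The four points at $x'$ form $1324$, and the four edges form an antichain. The top of their 4-cube has length five in $S_4$ and has four lower covers, so it is $4231$. This is the target of $kl$ from $x$. Hence $k<i<l$ is a triangle at $x$ whose short sides are both out-edges, contradicting (1).

(3) Suppose $i<j<k<l$, with $jk$ and $il$ out-edges. Then $ik$ and $jl$ are out-edges too. So $ij$ is the inner side of both $i<j<k$ and $i<j<l$, contradicting (2). ∎

### Following an increasing path

Fix an adapted $\lambda$ and $x\in I$, and write $\theta=\theta_x$. Write $e\prec e'$ for $\mathrm{sl}(e)<\mathrm{sl}(e')$.

Consider a triple $(Y,T,\tau)$, where $Y\subseteq O_x$ is an antichain, $T\subseteq O_x\setminus Y$, and $Y\cup\{c\}$ is an antichain for every $c\in T$. Put $y=\theta(Y)$, and let $\hat c$ be the edge $y\to\theta(Y\cup\{c\})$. Call an edge from $y$ *high* if its slope exceeds $\tau$. The triple is a **state** if:

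**(S1)** $c\mapsto\hat c$ is a bijection from $T$ to the high edges.

**(S2)** For $c'<c$ in $T$, there is a triangle with long side $\hat c$, short side $\hat c'$, and a third side $g(c',c)$ that is not high. Distinct pairs have distinct third sides.

In (S2) we necessarily have $g(c',c)\prec\hat c\prec\hat c'$. By Lemma 6, $(\emptyset,O_x,\eta)$ is a state.

**Lemma 7.** *Let $(Y,T,\tau)$ be a state and $d\in T$. Put*
$$T_d=\{c\in T:\hat c\succ\hat d,\ c\not<d\},\qquad n_d=\#\{c\in T:c<d\}.$$
*Then $m_{\hat d}=n_d$, and $(Y\cup\{d\},T_d,\mathrm{sl}(\hat d))$ is a state.*

*Proof.* Let $y'$ be the target of $\hat d$.

**Condition (S1).** If $c>d$ in $T$, then $\hat c\prec\hat d$. So $Y\cup\{d,c\}$ is an antichain for each $c\in T_d$. By (F2), the corresponding hypercubes give $|T_d|$ distinct edges from $y'$ of slope greater than $\mathrm{sl}(\hat d)$.

Let $N$ be the number of all such edges from $y'$. The corresponding number at $y$ is $|T_d|+n_d$. Apply Lemma 1 in each plane through the label of $\hat d$, taking for $w$ the greatest element above $y'$ given by (F1). Summing with (2) gives
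$$|T_d|\le N\le|T_d|+n_d-m_{\hat d}.$$
By (S2), distinct elements $c<d$ of $T$ use distinct points inside the rectangle of $\hat d$, so $n_d\le m_{\hat d}$. Equality therefore holds throughout. This proves (S1) for the new triple, and $m_{\hat d}=n_d$.

Since the last equality holds for every $d\in T$, we also obtain:

**(S3)** Every triangle at $y$ with a high long side is one of those in (S2).

In particular, no triangle at $y$ has two high short sides. By (F1), two high edges span at most one diamond.

**Condition (S2).** Take $c'<c$ in $T_d$. By symmetry, assume their triangle is $i<j<k$ with $\hat c'=ij$, $g=jk$ and $\hat c=ik$. The edge $\hat d$ is not one of its sides.

We first show that $\hat d$ is not nested with any side with which it shares a point. For $\hat c$ and $\hat c'$, this follows from (S3), since $d$ is incomparable with $c$ and $c'$. If $\hat d$ contained $g$, then (S3) would make $g$ the third side for a second pair. If $g$ contained $\hat d$, there would be a point $l$ with $j<l<k$ and $\hat d\in\{jl,lk\}$. The choice $jl$ gives a triangle $i<j<l$ with two high short sides. The choice $lk$ is nested in $\hat c$. Both are impossible.

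Next, the triangle persists at $y'$, with the new hypercube edge for $c$ as its long side. This is clear if $\hat d$ is disjoint from the triangle. Otherwise $\hat d$ joins one of its points to a fourth point $l$.

- *The shared point is $j$.* The long side remains $ik$. Either $l<j$ and $l$ is incomparable with $i$, or $l>j$ and $l$ is incomparable with $k$. In both cases one new point lies between $i$ and $k$.
- *The shared point is $k$.* The new edge for $c$ is $ik^*$ for a new point $k^*$. If $l>k$, both new points exceed $j$. Otherwise $l$ is incomparable with both $i$ and $j$, and the new point exceeding $i$ also exceeds $j$. So $i<j<k^*$.
- *The shared point is $i$.* This is symmetric to the previous case.

By (F2), each side of the new triangle is opposite to the corresponding old side in a diamond containing $\hat d$. The diamond spanned by $\hat d$ and $\hat c'$ is unique, so the side corresponding to $\hat c'$ is the new hypercube edge for $c'$.

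Since $g\prec\hat d$, the new third side $g^*$ satisfies $g^*\prec\hat d$, so it is not high for the new triple. Finally, $g^*$ determines $g$, so the third sides remain distinct. ∎

We now claim that, for every state, the following formal sums of vertices agree:
$$\sum_\pi\mathrm{wt}(\pi)\,[\mathrm{end}(\pi)]=\sum_{B\subseteq T}(q-1)^{|B|}\,[\theta(Y\cup B)].$$
Here $\pi$ runs over the increasing paths from $\theta(Y)$ with all slopes greater than $\tau$.

Use induction on $|T|$. The empty path matches $B=\emptyset$. A nonempty $B$ has a unique element $d$ with $\hat d$ of least slope. Then $B=\{d\}\sqcup B_1\sqcup B_2$, where $B_1\subseteq T_d$ and $B_2\subseteq\{c\in T:c<d\}$ are arbitrary.

The set $B_2$ does not affect $\theta(Y\cup B)$. Summing over $B_2$, and including the factor for $d$, gives $(q-1)q^{n_d}$. By Lemma 7 this is the weight of $\hat d$. By induction, the sum over $B_1$ accounts for the continuations of the path. This proves the claim.

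Applying the claim to $(\emptyset,O_x,\eta)$ and using (3) gives the formula for $R^I_{x,y}$. Substituting it in Theorem A completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

By Lemma 2, it suffices to find a flat function equal to $0$ on the edges from $u$ to atoms in $I$, and to $1$ on the edges to the other atoms. In **case 3**, a global linear form does this.

For the other cases, put $\beta_e=x^{-1}\alpha_e$ for $e:x\to y$. Say that a $V$-valued function $f$ on vertices **fits** $e$ if $f(y)-f(x)=\lambda(e)\beta_e$ for some scalar $\lambda(e)$. Normalize roots to have squared length two. Then $f_\omega(x)=-x^{-1}\omega$ fits every edge, with $\lambda(e)=(\omega,\alpha_e)$.

*If $f$ fits all covers, then it fits all edges and $\lambda$ is flat.* To see this, suppose $f$ fits the $\Pi$-covers of a dihedral interval of length at least two. Subtract some $f_\omega$ and a constant so that $f$ vanishes at the bottom and at the two atoms. Every other vertex has two lower covers with independent vectors $\beta$, so $f$ then vanishes throughout. The assertion follows from (2), by induction on the length of an edge.

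### Case 2

The map $\iota(x)=x^{-1}w_0$ reverses the Bruhat graph and turns the $\beta_e$ into labels. We have $P_{\iota v,\iota u}=P_{w_0v,w_0u}$. By monotonicity of Kazhdan–Lusztig polynomials [BM], each stalk of $B(\iota u)$ on $[\iota v,\iota u]$ has one generator of degree zero and none of degree one.

A section extending the top generator is nonzero at every vertex. It identifies the degree-one sections with the functions $f$ that fit all edges. Since sections over upper sets extend, we may prescribe $\lambda$ arbitrarily on the edges from $u$ to the atoms.

### Case 1

Let $r(y)=\max(I\cap[u,y])$. Since $I$ is amazing and hypercubes are unique,
$$\theta_x(Y)\le y\quad\text{whenever $x$ and all targets of $Y$ are}\le y.\tag{7}$$
Call two coatoms of an interval *adjacent* if they have a common lower cover in it.

**Claim.** *Let $x\in I$. Suppose that $r(y)=x$, or that $[x,y]$ has adjacent coatoms $y_1,y_2$ with $r(y_1)=r(y_2)=x$. Then $[x,y]$ is a hypercube spanned by out-edges from $x$ that are covers. In particular, $r(y)=x$.*

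Use induction on $t=\ell(x,y)$; the cases $t\le1$ are clear. For $t\ge2$, the first hypothesis implies the second. By induction, $[x,y_1]$ and $[x,y_2]$ are hypercubes. Their atom sets are distinct, have size $t-1$, and share $t-2$ elements.

By (7), the $t$-cube spanned by their union lies in $[x,y]$, so its edges are covers. Its maximal chains are closed under flips, so it is all of $[x,y]$. This proves the claim.

We construct $f$ by induction on length so that it fits all covers. Set $f=0$ on $I$, and $f(y)=\beta_e$ for each cover $e:x\to y$ leaving $I$. This is unambiguous, because $x=r(y)$. Now let $y\notin I$, and suppose $f$ fits all covers between elements strictly below $y$. We use the following observation.

$(*)$ *If a coatom $y'$ of $[u,y]$ is adjacent to distinct coatoms $y_1,y_2$, and $f$ fits $y_1\to y$ and $y_2\to y$, then it fits $y'\to y$.*

Indeed, going around the two diamonds shows that $f(y)-f(y')$ lies in both planes $\mathrm{span}(\beta_{y'\to y},\beta_{y_i\to y})$. These planes are distinct, since a dihedral coset contains at most two lower covers of $y$.

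Put $x_0=r(y)$. By the claim, $[x_0,y]$ is Boolean. If it has length one, $f(y)$ is already defined. Otherwise choose two of its coatoms $y_1,y_2$. The lines $f(y_i)+\mathbb R\beta_{y_i\to y}$ are coplanar and not parallel. Define $f(y)$ to be their intersection. By $(*)$, $f$ fits all covers in $[x_0,y]$.

It remains to treat the coatoms $y'$ with $x:=r(y')<x_0$. We use descending induction on $x$.

*Suppose $\ell(x,y)=2$.* Then $[x,y]=\{x,x_0,y',y\}$. Choose $\omega$ pairing to $0$ with the label of $x\to x_0$ and to $1$ with the label of $x\to y'$. The plane has type $A_1\times A_1$ or $A_2$, so $\omega$ pairs to $\pm1$ with the label of $x_0\to y$. By Lemma 1 the sign is positive. Hence $f-f_\omega$ is constant on this diamond, and $f$ fits $y'\to y$.

*Suppose $\ell(x,y)\ge3$.* Choose distinct coatoms $w_1,w_2$ of the Boolean interval $[x,y']$. Let $y_i\ne y'$ be the other middle element of $[w_i,y]$. If $y_1=y_2$, this element lies above every atom of $[x,y']$, and so above $y'$ by (7), which is impossible. Thus $y_1\ne y_2$.

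By the claim, $r(y_i)>x$, since otherwise $r(y)=x$. So $f$ fits both edges $y_i\to y$ by induction, and $(*)$ shows that it fits $y'\to y$.

This completes the construction. The resulting $\lambda$ is flat and has the required values at $u$. ∎

## References

- [BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- [BBDVW] C. Blundell, L. Buesing, A. Davies, P. Veličković, G. Williamson, *Towards combinatorial invariance for Kazhdan–Lusztig polynomials*, Represent. Theory 26 (2022).
- [BG] G. Barkley, C. Gaetz, *The BBDVW conjecture for Kazhdan–Lusztig polynomials of lower intervals*, arXiv:2412.10256.
- [BM] T. Braden, R. MacPherson, *From moment graphs to intersection cohomology*, Math. Ann. 321 (2001).
- [D1] M. Dyer, *On the "Bruhat graph" of a Coxeter system*, Compositio Math. 78 (1991).
- [D2] M. Dyer, *Hecke algebras and shellings of Bruhat intervals*, Compositio Math. 89 (1993).
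- [EM] F. Esposito, M. Marietti, *A note on combinatorial invariance of Kazhdan–Lusztig polynomials*, Bull. London Math. Soc. 57 (2025).
- [EW] B. Elias, G. Williamson, *The Hodge theory of Soergel bimodules*, Ann. of Math. 180 (2014).
- [F] P. Fiebig, *The combinatorics of Coxeter categories*, Trans. Amer. Math. Soc. 360 (2008).
- [GG] Y. Gao, T. Gui, *Lattice Bruhat intervals are polytopal*, arXiv:2610.17798.
- [Go] T. Gobet, *Twisted filtrations of Soergel bimodules and linear Rouquier complexes*, J. Algebra 484 (2017).
- [GW] M. Gurevich, C. Wang, *Parabolic recursions for Kazhdan–Lusztig polynomials and the hypercube decomposition*, arXiv:2303.09251.
- [O] OpenAI, *Combinatorial invariance of Kazhdan–Lusztig polynomials*, preprint, 2026.
- [Pa] L. Patimo, *A combinatorial formula for the coefficient of $q$ in Kazhdan–Lusztig polynomials*, arXiv:1811.08184.
- [Wi] G. Williamson, *Modular representations and reflection subgroups*, arXiv:2001.04569.
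- [XZ] X. Xie, Q. Zhou, *Parabolic filtrations of Soergel bimodules*, arXiv:2610.33490.
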